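# A short pathwise proof of resonant averaging for the damped and driven NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuksin and Maiocchi proved that small solutions of the damped and randomly driven nonlinear Schrödinger equation on a torus, and its stationary measures, are described in the limit by a resonant effective equation. We give a short proof of all three of their main theorems. In the interaction representation, the solution is the fixed point of a deterministic map whose Gaussian input has a law independent of the small parameter. Averaging therefore reduces to continuity of a fixed point. The results on stationary measures follow by evaluating the resulting limit at suitably chosen times.

## 1. Setting and results

### 1.1 The equations

Fix $r>d/2$ and let $H=H^r(\mathbb R^d/2\pi\mathbb Z^d;\mathbb C)$. For $v=\sum_k v_ke^{ik\cdot x}$, put $\|v\|^2=\sum_k(1+|k|^2)^r|v_k|^2$. For a path $x$, put $|x|_T=\sup_{0\le t\le T}\|x(t)\|$.

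Let $N(v)=-i\rho|v|^{2q}v$, where $q\in\mathbb N$ and $\rho>0$. Since $H$ is an algebra, $N:H\to H$ is Lipschitz on balls. In slow time, the equation studied in [KM] is

$$
du_k=\big(-i\nu^{-1}|k|^2u_k-\gamma_ku_k+N_k(u)\big)\,dt+b_k\,d\beta_k,\qquad k\in\mathbb Z^d. \tag{1}
$$

Here:

- $\nu>0$ is the small parameter;
- $\gamma_k=f(|k|^2)$, of which we use only that $0\le\gamma_k\to\infty$ as $|k|\to\infty$;
- the $b_k$ are real and nonzero, with $\sum(1+|k|^2)^rb_k^2<\infty$;
- the real and imaginary parts of all the $\beta_k$ are independent standard Brownian motions.

A torus of side $2\pi L$ reduces to this case on replacing $\nu$ by $L^2\nu$ and rescaling $f$.

Define

$$
(U_\theta v)_k=e^{-i\theta|k|^2}v_k,\qquad
F(\theta,v)=U_{-\theta}N(U_\theta v),\qquad
\bar F(v)=\frac1{2\pi}\int_0^{2\pi}F(\theta,v)\,d\theta .
$$

The $U_\theta$ form a strongly continuous, $2\pi$-periodic group of isometries of $H$. The *effective equation* is

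$$
da_k=\big(-\gamma_ka_k+\bar F_k(a)\big)\,dt+b_k\,d\beta_k,\qquad k\in\mathbb Z^d. \tag{2}
$$

Fourier series of elements of $H$ converge absolutely, so we may integrate term by term:

$$
\bar F_k(v)=-i\rho\sum v_{k_1}\cdots v_{k_{q+1}}\bar v_{l_1}\cdots\bar v_{l_q}.
$$

The sum is over the indices with $\sum k_i-\sum l_i=k$ and $\sum|k_i|^2-\sum|l_i|^2=|k|^2$. Thus (2) is exactly the effective equation of [KM].

A *solution* of (1) or (2) is a continuous adapted $H$-valued process satisfying the equations on some filtered probability space carrying the Brownian motions. A measure is *stationary* if it is the law, at all times, of a solution. We write $\mathcal L$ for the law, and $\Rightarrow$ for weak convergence of measures or convergence in law.

### 1.2 The hypothesis

A family of solutions $u^\nu$ of (1) satisfies **(B)** if it is bounded in probability:

$$
\lim_{R\to\infty}\ \sup_\nu\ \mathbf P\big(|u^\nu|_T>R\big)=0\qquad\text{for every }T>0. \tag{B}
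$$

This is weaker than the standing assumption of [KM, §2.1]. There $r\ge d/2+1$ is an even integer, and a priori estimates are assumed throughout. They bound all moments of $|u^\nu|_T$ uniformly in $\nu$, both for a fixed initial datum and for the stationary solutions considered in [KM, §5.2]. Chebyshev's inequality gives (B) in both cases.

Condition (B) is also necessary for Theorem A below, since a sequence that converges in law is bounded in probability.

### 1.3 The theorems

The *actions* $I(v)=(\frac12|v_k|^2)_k$ define a continuous map from $H$ to the space $\ell^1$ with weights $(1+|k|^2)^r$. For a finitely supported integer vector $\xi=(\xi_k)$, put

$$
\Lambda(\xi)=\sum_k\xi_k|k|^2,\qquad
V^\xi(v)=\prod_k v_k^{\xi_k^+}\,\bar v_k^{\,\xi_k^-},\qquad
\Phi^\xi(v)=\sum_k\xi_k\arg v_k\in S^1 .
$$

Here $S^1=\mathbb R/2\pi\mathbb Z$ and $\arg0=0$. Call $\xi$ *resonant* if $\Lambda(\xi)=0$. We collect the slow variables in two maps, with values in product spaces:

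$$
J=\big(I,(V^\xi)_{\xi\text{ resonant}}\big),\qquad
\Psi=\big(I,(\Phi^\xi)_{\xi\text{ resonant}}\big).
$$

**Theorem A (averaging).** *Let $\nu_j\to0$. Let $u^j$ be solutions of (1) with $\nu=\nu_j$ that satisfy (B), and suppose $\mathcal L(u^j(0))\Rightarrow\mu$ on $H$. Then (2) has a global strong solution $a$ with initial law $\mu$, unique pathwise and in law. For every $T$, the processes $a^j(t)=U_{-t/\nu_j}u^j(t)$ satisfy*

$$
a^j\Rightarrow a\quad\text{in }C([0,T];H).
$$

*In particular, $J(u^j)\Rightarrow J(a)$ as continuous processes on $[0,T]$.*

**Theorem B (stationary measures).** *Let $\mu^\nu$ be stationary measures of (1) whose stationary solutions satisfy (B). Then $\{\mu^\nu\}$ is tight on $H$. Every limit point as $\nu\to0$ is stationary for (2) and invariant under all $U_\theta$.*

**Theorem C (phases).** *In the setting of Theorem A:*

1. *For every $t>0$, we have $\Psi(u^j(t))\Rightarrow\Psi(a(t))$.*
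2. *Let $\tau$ be uniform on $[t_1,t_2]$, where $0\le t_1<t_2$, and let $\Theta$ be uniform on $S^1$. Take them independent of each other and of the solutions. If $\Lambda(\sigma)\ne0$, then*
$$
(\Psi,\Phi^\sigma)(u^j(\tau))\Rightarrow\big(\Psi(a(\tau)),\Theta\big).
$$

These statements contain the three main theorems of [KM]. We use the numbering of the arXiv version.

- **Theorem 1** (in detail: Theorems 5.1, 5.2 and Corollaries 5.3, 5.4). Take $u^\nu(0)=v_0\in H$ in Theorems A and C. The limits do not depend on the sequence, so they hold as $\nu\to0$. Evaluation at the random time $\tau$ is the mollification in time used in [KM].
- **Theorem 2** (Theorem 5.7). By Theorem B, every sequence $\nu\to0$ has a subsequence along which $\mu^\nu\Rightarrow m^0$, with $m^0$ stationary for (2). Theorem A gives convergence of the processes $J(u^\nu)$ along this subsequence. Theorem C gives $(\Psi,\Phi^\sigma)_*\mu^\nu\Rightarrow(\Psi_*m^0)\otimes\frac{d\theta}{2\pi}$ along it. The last marginal does not depend on the subsequence, so $\Phi^\sigma_*\mu^\nu\Rightarrow\frac{d\theta}{2\pi}$ as $\nu\to0$.
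- **Theorem 3** (Theorem 5.8). If (2) has a unique stationary measure $m^0$, Theorem B gives $\mu^\nu\Rightarrow m^0$ as $\nu\to0$.

### 1.4 Previous work and what is new

The proof in [KM] follows the scheme of Khasminskii [Kh], as adapted to PDEs by Kuksin and Piatnitski [KP]. Huang [H] proved a deterministic counterpart using a time partition and Gronwall's lemma.

Huang, Kuksin and Maiocchi [HKM] extended the stochastic theorem to arbitrary potentials and obtained convergence of stationary measures when the effective equation is mixing. Their proof again follows the Anosov–Khasminskii scheme. Huang and Kuksin [HK1] built on [HKM] to obtain convergence uniform in time under a mixing assumption. The finite-dimensional theory is developed in [HK2, GKL]. All previous proofs of the stochastic theorem that I know use compactness of laws on path space and then identify the limit.

The contribution of this paper is a proof that removes these steps and the other technical ingredients of [KM]:

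| Ingredient in [KM] | Replacement here |
|---|---|
| Tightness on path space, martingale problem, Yamada–Watanabe theorem | One fixed-point inequality, (5) |
| Time partition and probabilistic increment bounds, uniform in $\nu$ | One change of variables along a single fixed path |
| Integer bases of resonance modules, disintegration of measures, a further Bogolyubov–Krylov limit | One identity, (8) |
| Estimate, uniform in $\nu$, of the time spent near $\{v_k=0\}$, taken from [KP] | The bound on a Gaussian density |

The conclusions are also somewhat stronger than those stated in [KM]. No moments are needed. Resonant phases converge at each positive time, without mollification. The full limits of the measures $\mu^\nu$ are stationary even without uniqueness, a point left open in the proof of [KM, Theorem 5.7].

The individual devices are classical. The interaction representation goes back to Bogolyubov. That rotating the noise preserves its law is already observed in [KM]. Subtracting the stochastic convolution is standard [DZ]. The view of deterministic averaging as continuous dependence on a parameter is due to Gikhman and to Krasnosel'skii and Krein [KK]; for evolution equations see [He, §3.4] and [HV].

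Our argument uses that the noise is additive with a rotation-invariant law, as it is in [KM]. We make no claim about the more general noises of [HKM, HK2]. We also do not revisit the separate question of when (2) is mixing.

Besides elementary Itô calculus, we use the following textbook facts.

- If $S$ is a strongly continuous contraction semigroup on a separable Hilbert space and $W$ is a Wiener process with values in that space, then $\int_0^tS(t-s)\,dW(s)$ has a continuous version [DZ, Chapter 6].
- Weakly convergent laws on a Polish space can be realised by almost surely convergent random variables (Skorokhod). Tight families of laws are relatively compact (Prokhorov). Convergence in law is preserved by Borel maps that are continuous at almost every point for the limit law. See [Bi].

## 2. Deterministic averaging

The first lemma is the usual translation proof of the Riemann–Lebesgue lemma.

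**Lemma 1.** *Let $g$ be a continuous map from $[t_1,t_2]\times S^1$ to a Banach space. Suppose that $\|g\|\le M$ and $\|g(s,\theta)-g(s',\theta)\|\le\omega(|s-s'|)$, with $\omega$ nondecreasing. Let $\bar g(s)$ be the mean of $g(s,\cdot)$. Then*

$$
\Big\|\int_{t_1}^{t_2}\big(g(s,s/\nu)-\bar g(s)\big)\,ds\Big\|\le(t_2-t_1)\,\omega(2\pi\nu)+4\pi\nu M .
$$

*Proof.* For $\theta\in[0,2\pi]$ and $h=\nu\theta$,

$$
\int_{t_1}^{t_2}g(s,s/\nu+\theta)\,ds=\int_{t_1+h}^{t_2+h}g(s-h,s/\nu)\,ds .
$$

Compare the right side with $\int_{t_1}^{t_2}g(s,s/\nu)\,ds$. On the overlap of the two intervals, the integrands differ by at most $\omega(h)$. The remaining pieces have total length at most $2h$. So the two integrals differ by at most $(t_2-t_1)\omega(h)+2hM$. Now average over $\theta$. ∎

Fix $T$ and let $X=C([0,T];H)$. Let $(S(t)v)_k=e^{-\gamma_kt}v_k$; this is a strongly continuous contraction semigroup on $H$. Define maps $K_\nu:X\to X$, for $\nu>0$ and for $\nu=0$, by

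$$
(K_\nu x)(t)=\int_0^tS(t-s)F(s/\nu,x(s))\,ds,\qquad
(K_0x)(t)=\int_0^tS(t-s)\bar F(x(s))\,ds .
$$

For $z\in X$, consider the equation

$$
x=z+K_\nu x,\qquad x\in X. \tag{3}
$$

Let $D_\nu$ be the set of $z$ for which (3) has a solution.

**Proposition 2.**

*(a) For $\nu\ge0$ and $z\in D_\nu$, the solution $\Gamma_\nu z$ of (3) is unique. The set $D_\nu$ is open, and $\Gamma_\nu:D_\nu\to X$ is continuous.*

*(b) Suppose that $\nu_j\to0$, $z_j\in D_{\nu_j}$, $z_j\to z$ in $X$, and $\liminf_j|\Gamma_{\nu_j}z_j|_T<\infty$. Then $z\in D_0$ and $\Gamma_{\nu_j}z_j\to\Gamma_0z$ in $X$.*

*Proof.* Let $\pi_R$ be the nearest-point projection of $H$ onto the ball $\{\|v\|\le R\}$. Replace $N$ by $N\circ\pi_R$, and mark the resulting objects with a superscript $R$. The map $N\circ\pi_R$ has a global Lipschitz constant $\ell$. Since the $U_\theta$ are isometries, $F^R(\theta,\cdot)$ and $\bar F^R$ are also $\ell$-Lipschitz, and they agree with $F(\theta,\cdot)$ and $\bar F$ on the ball.

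Give $X$ the equivalent norm $|x|_*=\sup_{t\le T}e^{-2\ell t}\|x(t)\|$. Every $K^R_\nu$, $\nu\ge0$, is a $\frac12$-contraction in this norm, because $\int_0^t\ell e^{-2\ell(t-s)}ds\le\frac12$. Hence $y=z+K_\nu^Ry$ has a unique solution $\Gamma^R_\nu z$ for every $z\in X$. Moreover,

$$
\text{if }|x|_T\le R,\text{ then }x\text{ solves (3) if and only if }x=\Gamma^R_\nu z. \tag{4}
$$

For $y=\Gamma^R_\nu z$ and $y'=\Gamma^R_{\nu'}z'$, write

$$
y'-y=(z'-z)+(K^R_{\nu'}y'-K^R_{\nu'}y)+(K^R_{\nu'}y-K^R_\nu y).
$$

The middle term has norm at most $\frac12|y'-y|_*$. Therefore

$$
|y'-y|_*\le2\,|z'-z|_*+2\,|K^R_{\nu'}y-K^R_\nu y|_* . \tag{5}
$$

(a) Uniqueness follows from (4), with $R$ larger than the norms of two given solutions. Next take $z\in D_\nu$ and $R>|\Gamma_\nu z|_T$. By (5) with $\nu'=\nu$, the map $\Gamma^R_\nu$ is continuous. So for $z'$ near $z$ we have $|\Gamma_\nu^Rz'|_T<R$, and (4) gives $z'\in D_\nu$ and $\Gamma_\nu z'=\Gamma^R_\nu z'$.

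(b) Put $x_j=\Gamma_{\nu_j}z_j$, and choose $R$ such that $|x_j|_T\le R-1$ for infinitely many $j$. Put $y_j=\Gamma^R_{\nu_j}z_j$ and $y=\Gamma^R_0z$. The map

$$
(t,s,\theta)\mapsto S(t-s)F^R(\theta,y(s))
$$

is continuous on the compact set $\{0\le s\le t\le T\}\times S^1$, so it is bounded and uniformly continuous. Lemma 1 thus applies on $[0,t]$, with $M$ and $\omega$ independent of $t$ and $\omega(0+)=0$. It gives $K^R_{\nu_j}y\to K^R_0y$ in $X$. By (5), $y_j\to y$.

By (4), $y_j=x_j$ for the infinitely many $j$ chosen above, so $|y|_T\le R-1$. Consequently $|y_j|_T\le R$ for all large $j$. Using (4) again, we get $z\in D_0$, $y=\Gamma_0z$, and $y_j=x_j$ for all large $j$. ∎

The oscillatory term in (5) is evaluated on the single path $y$, which does not depend on $j$. This is why no uniform regularity estimate for the solutions is needed.

## 3. Proof of Theorem A

**The noise does not depend on $\nu$ in law.** Given a family $\beta=(\beta_k)$ as in (1), define the process $Z[\beta]$ by

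$$
Z[\beta]_k(t)=b_k\int_0^te^{-\gamma_k(t-s)}\,d\beta_k(s).
$$

It has continuous paths in $H$, by the first fact quoted in §1.4.

Let $u^\nu$ solve (1), and put $a^\nu(t)=U_{-t/\nu}u^\nu(t)$. The product rule gives

$$
da^\nu_k=\big(-\gamma_ka^\nu_k+F_k(t/\nu,a^\nu)\big)\,dt+b_k\,d\beta^\nu_k,
\qquad
\beta^\nu_k(t)=\int_0^te^{i|k|^2s/\nu}\,d\beta_k(s).
$$

By Lévy's characterisation, the $\beta^\nu_k$ are again independent standard complex Brownian motions, and they are independent of $u^\nu(0)$. Variation of constants in each coordinate shows that $a^\nu$ solves (3) with $z=S(\cdot)u^\nu(0)+Z[\beta^\nu]$. That is,

$$
a^\nu=\Gamma_\nu\big(S(\cdot)u^\nu(0)+Z[\beta^\nu]\big). \tag{6}
$$

In the same way, a continuous adapted process $a$ solves (2) on $[0,T]$ if and only if, almost surely,

$$
a=\Gamma_0\big(S(\cdot)a(0)+Z[\beta]\big). \tag{7}
$$

**Coupling.** By Skorokhod's theorem, choose random variables $\eta_j\to\eta$ almost surely, with $\mathcal L(\eta_j)=\mathcal L(u^j(0))$ and $\mathcal L(\eta)=\mu$. For a fixed initial datum $v_0$, simply take $\eta_j=\eta=v_0$. Take one family $\beta$ independent of these variables, and put

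$$
z_j=S(\cdot)\eta_j+Z[\beta],\qquad z=S(\cdot)\eta+Z[\beta].
$$

Then $z_j\to z$ in $X$ almost surely. Also, $z_j$ has the same law as the argument of $\Gamma_{\nu_j}$ in (6). By Proposition 2(a), $D_{\nu_j}$ and $\Gamma_{\nu_j}$ are Borel. Hence $z_j\in D_{\nu_j}$ almost surely, and $x_j=\Gamma_{\nu_j}z_j$ has the law of $a^j$.

Since $|a^j|_T=|u^j|_T$, Fatou's lemma and (B) give

$$
\mathbf P\Big(\liminf_j|x_j|_T>R\Big)\le\liminf_j\mathbf P\big(|u^j|_T>R\big)\longrightarrow0\qquad(R\to\infty).
$$

So Proposition 2(b) applies almost surely. We conclude that, almost surely, $z\in D_0$ and

$$
x_j\to x:=\Gamma_0z\quad\text{in }X.
$$

**The limit.** The statement $\mathbf P(z\in D_0)=1$ depends only on the law of $z$. Thus, on any filtered probability space with Brownian motions $\beta$ and an initial value $a(0)$ of law $\mu$, formula (7) defines a continuous process on $[0,T]$.

This holds for every $T$, and the resulting processes are consistent by Proposition 2(a). Taking $T=t$ shows that $a(t)$ is a Borel function of $a(0)$ and $Z[\beta]|_{[0,t]}$. So $a$ is a global strong solution of (2). Every solution satisfies (7), which gives uniqueness both pathwise and in law.

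On $[0,T]$, the process $a$ has the law of $x$. Hence $a^j\Rightarrow a$. Finally, $J$ is continuous and $J\circ U_\theta=J$, so $J(u^j)=J(a^j)\Rightarrow J(a)$. ∎

## 4. Proof of Theorem B

Let $u^\nu$ be the stationary solutions, so that $\mathcal L(u^\nu(t))=\mu^\nu$ for all $t$.

**Limit points.** Suppose $\nu_j\to0$ and $\mu^{\nu_j}\Rightarrow\mu$. Apply Theorem A to $u^j=u^{\nu_j}$. Fix $t\ge0$ and $\theta\in S^1$, and choose times

$$
t_j\in[t,t+2\pi\nu_j)\quad\text{with}\quad-t_j/\nu_j\equiv\theta\pmod{2\pi}.
$$

Then $a^j(t_j)=U_\theta u^j(t_j)$ has law $(U_\theta)_*\mu^{\nu_j}$. On the other hand, $a^j(t_j)\Rightarrow a(t)$, because $t_j\to t$ and $a^j\Rightarrow a$ in $C([0,t+1];H)$. Therefore

$$
\mathcal L(a(t))=(U_\theta)_*\mu\qquad\text{for all }t\ge0,\ \theta\in S^1. \tag{8}
$$

Taking $\theta=0$ shows that $\mu$ is stationary for (2). Taking $t=0$ shows that $\mu$ is invariant under $U_\theta$.

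**Tightness.** The assumptions of [KM] give a uniform $H^{r+1}$ moment bound for $\mu^\nu$, from which tightness is immediate. We check that (B) alone is enough.

Let $Q_n$ be the projection onto the modes $|k|>n$, and let $0<\delta\le1$. On the event $\{\sup_{t\le1}\|u^\nu(t)\|\le R\}$, formula (6) gives

$$
\|Q_nu^\nu(\delta)\|=\|Q_na^\nu(\delta)\|
\le R\sup_{|k|>n}e^{-\gamma_k\delta}+\delta\sup_{\|v\|\le R}\|N(v)\|+\|Z[\beta^\nu](\delta)\| .
$$

The law of the last term does not depend on $\nu$, and this term tends to zero in probability as $\delta\to0$.

Given $\varepsilon>0$, choose first $R$ large using (B), then $\delta$ small, and then $n$ large using $\gamma_k\to\infty$. Since $u^\nu(\delta)$ has law $\mu^\nu$, we obtain a set

$$
C_\varepsilon=\{v:\|v\|\le R,\ \|Q_nv\|\le\varepsilon\}
$$

with $\mu^\nu(C_\varepsilon)\ge1-\varepsilon$ for all $\nu$. The set $\bigcap_{m\ge1}C_{\varepsilon2^{-m}}$ is closed and totally bounded, hence compact. It has $\mu^\nu$-measure at least $1-\varepsilon$ for all $\nu$. ∎

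## 5. Proof of Theorem C

Let $H_*=\{v\in H:v_k\ne0\text{ for all }k\}$. The Borel maps $\Psi$ and $\Phi^\xi$ on $H$ are continuous at every point of $H_*$. For $v\in H_*$,

$$
\Phi^\xi(U_\theta v)=\Phi^\xi(v)-\Lambda(\xi)\theta,\qquad\Psi(U_\theta v)=\Psi(v). \tag{9}
$$

**Lemma 3.** *If $w$ solves (1) or (2) and $t>0$, then $w(t)\in H_*$ almost surely.*

*Proof.* Fix $k$, and write $dw_k=h\,dt+b_k\,d\beta_k$, where $h$ has continuous paths. Let

$$
E_M=\Big\{w_k(t)=0,\ \sup_{[0,t]}|h|\le M\Big\}.
$$

On this event, for $0<\delta<t$,

$$
\big|w_k(t-\delta)+b_k\big(\beta_k(t)-\beta_k(t-\delta)\big)\big|\le M\delta .
$$

The second summand is independent of the first, and its density on $\mathbb C$ is at most $(2\pi b_k^2\delta)^{-1}$. Hence

$$
\mathbf P(E_M)\le\frac{\pi M^2\delta^2}{2\pi b_k^2\delta}.
$$

Letting $\delta\to0$ gives $\mathbf P(E_M)=0$. Take the union over $M\in\mathbb N$ and $k\in\mathbb Z^d$. ∎

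**Proof of part 1.** By Lemma 3 and (9), $\Psi(u^j(t))=\Psi(a^j(t))$ almost surely. By Theorem A, $a^j(t)\Rightarrow a(t)$, and by Lemma 3, $a(t)\in H_*$ almost surely. The continuous mapping theorem gives the claim.

**Proof of part 2.** Use the coupling $x_j\to x$ of §3 with $T=t_2$. Let $G:H\to\mathbb R$ be bounded and Lipschitz. Apply Lemma 1 to $g(t,\theta)=G(U_\theta x(t))$. Almost surely,

$$
\int_{t_1}^{t_2}G(U_{t/\nu_j}x_j(t))\,dt
=\int_{t_1}^{t_2}G(U_{t/\nu_j}x(t))\,dt+o(1)
\longrightarrow\int_{t_1}^{t_2}\!\int_0^{2\pi}G(U_\theta x(t))\,\frac{d\theta}{2\pi}\,dt .
$$

The variable $U_{t/\nu_j}x_j(t)$ has the law of $u^j(t)$. Taking expectations, by dominated convergence, we get

$$
u^j(\tau)\Rightarrow U_\Theta a(\tau).
$$

By Lemma 3, the limit lies in $H_*$ almost surely. The continuous mapping theorem and (9) now give

$$
(\Psi,\Phi^\sigma)(u^j(\tau))\Rightarrow\big(\Psi(a(\tau)),\ \Phi^\sigma(a(\tau))-\Lambda(\sigma)\Theta\big).
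$$

Since $\Lambda(\sigma)$ is a nonzero integer, the last component is uniform on $S^1$ conditionally on $a(\tau)$. So the limit has the law of $(\Psi(a(\tau)),\Theta)$. ∎
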